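# Theta gradients of genus two and graphs on five vertices

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\Gamma[4,8]$ be Igusa's subgroup of the Siegel modular group $\Gamma_2$ of genus two, $v$ the theta multiplier system, and $\mathrm{St}$ the standard representation of $\mathrm{GL}(2,\mathbb C)$. We study the graded ring and module
$$A=\bigoplus_{r}\,[\Gamma[4,8],r/2,v^r],\qquad \mathcal M=\bigoplus_{r}\,[\Gamma[4,8],r/2,v^r,\mathrm{St}]$$
(see Sect. 1 for the definitions). Freitag and Salvati Manni [FS] proved that $\mathcal M$ is generated by the gradients of the six odd theta functions and the $\Gamma_2$-orbit of one further form $\Phi$. They also found its Hilbert function. We give a proof of both statements (Theorem 7.1) that can be checked by hand.

The proof in [FS] develops a method of Wieber [Wi]. It writes $\mathcal M$ as an intersection of 15 modules over a ring with ten generators and twenty quartic relations. A computer is used to show that 122 relations between the gradients are defining relations, and then to obtain the intersection, its generators and its Hilbert function. We know of no other proof. The modules in [CGG], and the description by covariants in [CG], belong to groups of level two, which have no nonzero forms of integral weight for the standard representation.

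Our proof splits $\mathcal M$ into eigenspaces under $\Gamma[2,4]$. These are indexed by the graphs on five vertices. Taking the determinant with a fixed gradient reduces each eigenspace to an ideal of even polynomials in four independent variables. If the gradient is well chosen, either this is the unit ideal or the graph is one of six small graphs. The six ideals are read off from Cramer's rule for three gradients. No defining relations of $A$ or of any module are needed.

We quote only classical facts on theta series and Igusa's theorem that the thetanullwerte generate $A$. No result of [FS] is assumed, but the form $\Phi$ and the idea of combining Rosenhain's formula with Cramer's rule come from there. For scalar forms, the decomposition under $\Gamma[2,4]$ and the geometry of the ten quadrics are used by van Geemen and van Straten [GS]; see also [Ru, SM]. The passage from a module of rank two with a section to an ideal is familiar from the Serre correspondence [Ha].

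## 1. Vector valued modular forms

The group $\Gamma[q,2q]$ consists of the matrices in $\Gamma_2$ which are congruent to the unit matrix mod $q$ and whose two off-diagonal blocks have diagonal entries divisible by $2q$. We need $q=2,4$. Both groups are normal in $\Gamma_2$, and $\Gamma[2,4]/\Gamma[4,8]$ is finite of exponent two.

For $M\in\Gamma_2$ with lower blocks $C,D$, choose a holomorphic root $j=\sqrt{\det(CZ+D)}$ on the Siegel half-plane $\mathbb H_2$. For functions $f:\mathbb H_2\to\mathbb C$ and $F:\mathbb H_2\to\mathbb C^2$ we put, in *degree* $r$,
$$f|M=j^{-r}f(MZ),\qquad F|M=j^{-r}(CZ+D)^{-1}F(MZ).$$
The homogeneous parts $A(r)$ and $\mathcal M(r)$ consist of the holomorphic $f$, respectively $F$, which every $M\in\Gamma[4,8]$ multiplies by $v(M)^r$. Here $v$ is the multiplier system of $\vartheta[0]$. Its square is a character of $\Gamma[2,4]$, trivial on $\Gamma[4,8]$. Hence the determinant gives a pairing
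$$\mathcal M(r)\times\mathcal M(r')\to A(r+r'+2),\qquad [F,F']=\det(F,F').$$

The finite abelian group
$$G=\Gamma[2,4]/\Gamma[4,8]\times\mathbb Z/2\mathbb Z$$
acts on $A$ and $\mathcal M$. In degree $r$ the first factor acts by $F\mapsto v(M)^{-r}F|M$ and the second by $(-1)^r$. The words *eigenform* and *eigenspace* always refer to $G$, and eigenspaces are understood to be nonzero. For eigenforms $F,F'$, the character of $[F,F']$ is the product of their characters and the fixed character $v^{-2}$.

## 2. Thetanullwerte

For a characteristic $m=(\mu_1,\mu_2,\nu_1,\nu_2)\in\{0,1\}^4$ let
$$\vartheta[m](Z,z)=\sum_{x\in\mathbb Z^2+\mu/2}\exp\pi i\bigl({}^txZx+{}^tx(2z+\nu)\bigr).$$
We write $g_1,\dots,g_6$ for the $z$-gradients at $z=0$ belonging to the odd characteristics
$$0101,\quad 0111,\quad 1010,\quad 1011,\quad 1101,\quad 1110.$$

Each even characteristic is the sum of three different odd ones, and also of the other three. So the ten even characteristics correspond to the partitions of $\{1,\dots,6\}$ into two triples. We record such a partition by its triple $\{1,a,b\}$, and so identify it with the **edge** $ab$ of the complete graph on the five **vertices** $2,\dots,6$. The nullwerte $\vartheta_m=\vartheta[m](Z,0)$ are numbered as in [FS]:

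| | $\vartheta_1$ | $\vartheta_2$ | $\vartheta_3$ | $\vartheta_4$ | $\vartheta_5$ | $\vartheta_6$ | $\vartheta_7$ | $\vartheta_8$ | $\vartheta_9$ | $\vartheta_{10}$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $m$ | 0000 | 0001 | 0010 | 0011 | 0100 | 0110 | 1000 | 1001 | 1100 | 1111 |
| edge | 46 | 36 | 35 | 45 | 34 | 56 | 23 | 24 | 26 | 25 |

Throughout, $a,b,c,d,e$ denote the five vertices in an arbitrary order. A set $S$ of even characteristics is a graph on these vertices, and $S^c$ is its complement. We put
$$Q_m=\vartheta_m^2,\qquad \vartheta_S=\prod_{m\in S}\vartheta_m,\qquad Q_S=\vartheta_S^2.$$
Let $\Delta_{ij}$ be the set of the four partitions in which $i$ and $j$ lie in the same triple. Thus
$$\Delta_{1a}=\{ab,ac,ad,ae\},\qquad \Delta_{de}=\{ab,ac,bc,de\}.$$

We use the following classical facts. For (T1) and (T2) see [Ig2, Ch. IV, V] and [Ru], or the summary in [CGG]. For (T3) see [Fr, Kap. III, §1].

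**(T1)** The $\vartheta_m\in A(1)$ and the $g_i\in\mathcal M(1)$ are eigenforms. Up to nonzero constants, each $M\in\Gamma_2$ permutes the $g_i$ and the $\vartheta_m$ according to one permutation of $\{1,\dots,6\}$. Every permutation occurs.

It follows, by normality of the two groups, that $\Gamma_2$ preserves $A$ and $\mathcal M$ and permutes their eigenspaces. The words "by symmetry" refer to this action.

**(T2)** The four nullwerte of the second kind $f_0,\dots,f_3$ are algebraically independent, and
$$\begin{aligned}
Q_1,Q_2&=(f_0^2+f_2^2)\pm(f_1^2+f_3^2), & Q_3,Q_4&=(f_0^2-f_2^2)\pm(f_1^2-f_3^2),\\
Q_5,Q_6&=2(f_0f_1\pm f_2f_3), & Q_7,Q_8&=2(f_0f_2\pm f_1f_3),\\
Q_9,Q_{10}&=2(f_0f_3\pm f_1f_2).
\end{aligned}$$

So $P=\mathbb C[Q_1,\dots,Q_{10}]$ is the ring of even polynomials in $f_0,\dots,f_3$.

**(T3)** Every zero of a $\vartheta_m$ is $\Gamma_2$-equivalent to a diagonal matrix. Along the diagonal $\vartheta_{10}$ vanishes to first order, and the other nine have no zero there.

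In particular, two different $\vartheta_m$ have no common zero.

**2.1 Theorem (Igusa [Ig1]).** $A=\mathbb C[\vartheta_1,\dots,\vartheta_{10}]$.

The next two lemmas are also well known. We include their short proofs.

**2.2 Lemma.** *The eigenspaces of $A$ are the $2^{10}$ spaces $\vartheta_SP$.*

*Proof.* These spaces span $A$, and $G$ acts on the $\vartheta_m$ by sign changes. It suffices to see that all sign changes occur. Consider

- the translations by $\left(\begin{smallmatrix}4&0\\0&0\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}0&0\\0&4\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$ and their conjugates under $Z\mapsto-Z^{-1}$;
- the substitutions $Z\mapsto{}^tXZX$ with $X=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right)$.

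They multiply $\vartheta_m$ by $(-1)^{\ell(m)}$, where $\ell$ runs through
$$\nu_2,\quad \nu_1,\quad \nu_1\nu_2,\quad \mu_2,\quad \mu_2\nu_1,\quad \mu_1,\quad \mu_1\nu_2,\quad \mu_1\mu_2,\quad \mu_1\nu_1.$$
The first nullwert that changes sign is $\vartheta_2,\vartheta_3,\dots,\vartheta_{10}$, respectively. The second factor of $G$ changes the sign of $\vartheta_1$. This triangular system generates all sign changes. ∎

**2.3 Lemma (Rosenhain).** *The determinant $[g_i,g_j]$, $i\ne j$, is a nonzero constant multiple of $\vartheta_{\Delta_{ij}}$. For $ij=12,13,23$ the constant is $-\pi^2$.*

*Proof.* On the diagonal the theta series split into two factors of genus one. This shows that $g_1,g_2,g_5$ have first entry zero there, and $g_3,g_4,g_6$ have second entry zero. These two triples form the partition of $\vartheta_{10}$. By symmetry and (T3), the quotient $[g_i,g_j]/\vartheta_{\Delta_{ij}}$ is holomorphic. So it lies in $A(0)=\mathbb C$.

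Put $q_k=e^{\pi iZ_{kk}/4}$ and $\varepsilon=e^{\pi iZ_{12}}-e^{-\pi iZ_{12}}$. The lowest terms in $q_1,q_2$ are
$$g_1,g_2:\ -2\pi q_2\,(\pm2\varepsilon q_1^4,\ 1),\qquad g_3:\ -2\pi q_1\,(1,\ 2\varepsilon q_2^4),$$
$$\vartheta_1,\dots,\vartheta_4:\ 1,\qquad \vartheta_5,\vartheta_6:\ 2q_2,\qquad \vartheta_7,\vartheta_8:\ 2q_1,\qquad \vartheta_9\vartheta_{10}:\ -4\varepsilon q_1^2q_2^2.$$
This gives the three constants. By symmetry all the constants are nonzero. ∎

## 3. The ten quadrics

From (T2) one checks the two Riemann relations
$$Q_6Q_8+Q_1Q_{10}=Q_4Q_9,\qquad Q_4Q_6+Q_8Q_9=Q_2Q_5.\tag{1}$$
The terms of the second relation correspond to the three paths of length two from the vertex 4 to the vertex 6. By symmetry,
$$Q_{ab}Q_{ad}\in\mathbb C\,Q_{bc}Q_{cd}+\mathbb C\,Q_{be}Q_{de}.\tag{2}$$

We put $u=t^2$. The Hilbert series of $P$ is
$$H_P=\sum_n\binom{2n+3}{3}u^n=\frac{1+6u+u^2}{(1-u)^4}.$$
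For a homogeneous ideal $I\subset P$ we write the Hilbert series of $P/I$ as $h(I)/(1-u)^2$. Let $I_{ij}\subset P$ be the ideal generated by the four $Q_m$ with $m\in\Delta_{ij}$.

**3.1 Lemma.** *a) Let $n\in\Delta_{ij}$ and $m\notin\Delta_{ij}$. Then $Q_m$ is a non-zero divisor modulo $I_{ij}$ and modulo $I_{ij}^2+(Q_n)$. Moreover,*
$$h(I_{ij})=1+4u-u^2,\qquad h\bigl(I_{ij}^2+(Q_n)\bigr)=1+7u+3u^2-3u^3.$$

*b) Let $m\notin\Delta_{ab}\cup\Delta_{de}$. Then $Q_m$ is a non-zero divisor modulo $(Q_{ab},Q_{de})$. This ideal has $h=1+6u+u^2$.*

*Proof.* a) By symmetry we take $ij=12$ and $Q_n=Q_{10}$. Then
$$I_{12}=(Q_7,\dots,Q_{10})=(f_0f_2,\,f_0f_3,\,f_1f_2,\,f_1f_3).$$
Substitute $(f_0,f_1,f_2,f_3)=(x_0y_0,x_0y_1,x_1y_0,x_1y_1)$. This identifies the part of degree $2r$ of $P/(Q_{10})$ with the forms of bidegree $(2r,2r)$ in $x$ and $y$. The image of $I_{12}^k$ consists of all such forms divisible by $(x_0x_1)^k$.

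None of $Q_1,\dots,Q_6$ becomes divisible by $x_0$ or $x_1$, which proves the first claim. The quotient has dimension $(2r+1)\min(2r+1,2k)$ in degree $2r$. For $k=1,2$ this gives the stated $h$.

b) We have $\{ab,de\}=\Delta_{ab}\cap\Delta_{de}$. By symmetry we may replace these two sets by $\Delta_{12}$ and $\Delta_{34}$. The ideal becomes $(Q_9,Q_{10})=(f_0f_3,f_1f_2)$. This is a complete intersection, which gives $h$. It is also the radical ideal of four coordinate lines in $\mathbb P^3$. The form $Q_m$ becomes one of $Q_1,\dots,Q_4$, and these vanish identically on no coordinate line. ∎

## 4. Cramer's rule and the extra generator

Any three gradients satisfy
$$[g_j,g_k]\,g_i-[g_i,g_k]\,g_j+[g_i,g_j]\,g_k=0.$$
We take the indices $1,b,d$, insert Lemma 2.3 and cancel $\vartheta_{bd}$. With nonzero constants $\kappa,\kappa'$ we obtain
$$\vartheta_U\,g_1=\kappa\,\vartheta_V\,g_d+\kappa'\,\vartheta_W\,g_b,\tag{3}$$
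where
$$U=\{ac,ae,ce\},\qquad V=\{ab,bc,be\},\qquad W=\{ad,cd,de\}.$$
For the indices $1,2,3$ the constants are known from Lemma 2.3:
$$\vartheta_8\vartheta_9\vartheta_{10}\,g_3=\vartheta_2\vartheta_3\vartheta_5\,g_2-\vartheta_1\vartheta_4\vartheta_6\,g_1.\tag{4}$$

**4.1 Proposition.** *The form*
$$\Phi=\frac{(\vartheta_4\vartheta_6^4\vartheta_8+\vartheta_4\vartheta_8\vartheta_9^4)\,g_1-\vartheta_1\vartheta_6\vartheta_9\vartheta_{10}^3\,g_3}{\vartheta_2\vartheta_5}$$
*belongs to $\mathcal M(5)$, and $[g_1,\Phi]=\pi^2\,\vartheta_1\vartheta_3\vartheta_6\vartheta_7\vartheta_9\vartheta_{10}^3$.*

*Proof.* By (1),
$$Q_8(Q_6^2+Q_9^2)+Q_1Q_6Q_{10}=Q_9(Q_4Q_6+Q_8Q_9)=Q_2Q_5Q_9.$$
Eliminating $g_3$ by (4), we therefore find
$$\vartheta_8\Phi=\vartheta_2\vartheta_4\vartheta_5Q_9\,g_1-\vartheta_1\vartheta_3\vartheta_6Q_{10}\,g_2.$$
Since $\vartheta_8$ and $\vartheta_2\vartheta_5$ have no common zero, $\Phi$ is holomorphic. The determinant follows from $[g_1,g_3]=-\pi^2\vartheta_2\vartheta_3\vartheta_5\vartheta_7$. ∎

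This is the extra generator of [FS]. (In the arXiv version its weight $5/2$ is misprinted as $2$, and relation (4) has a misprinted sign.)

## 5. Eigenspaces and graphs

Let $\mathcal M'\subset\mathcal M$ be the submodule generated by the $g_i$ and the $\Gamma_2$-orbit of $\Phi$. It is stable under $\Gamma_2$. For a graph $S$, let $\mathcal M_S$ be the eigenspace of $\mathcal M$ that contains $\vartheta_Sg_1$. We define ideals $J'_S\subset J_S$ of $P$ by
$$J_S=\{p\in P:\ \vartheta_{S^c}\,p\in[g_1,\mathcal M]\},\qquad J'_S=\{p\in P:\ \vartheta_{S^c}\,p\in[g_1,\mathcal M']\}.$$

**5.1 Proposition.** *We have $\mathcal M=\bigoplus_S\mathcal M_S$, and there are exact sequences*
$$0\longrightarrow P\,\vartheta_Sg_1\longrightarrow\mathcal M_S\xrightarrow{\ [g_1,\,\cdot\,]\ }\vartheta_{S^c}J_S\longrightarrow0.$$
*If $J'_S=J_S$, then $\mathcal M_S\subset\mathcal M'$.*

*Proof.* At any point of $\mathbb H_2$ at most one $\vartheta_m$ vanishes, so some $[g_1,g_b]$ is nonzero there. Hence $g_1$ has no zeros, and the kernel of $[g_1,\cdot\,]$ on $\mathcal M$ is $Ag_1=\bigoplus_S P\vartheta_Sg_1$.

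The three terms of (3) are pairwise linearly independent eigenforms, so they have the same character. Since $U\cup W=\Delta_{1b}^c$, it follows that
$$g_1\ \text{ and }\ \vartheta_{\Delta_{1b}^c}\,g_b\ \text{ have the same character.}\tag{5}$$
Thus $\vartheta_S\vartheta_{\Delta_{1b}^c}g_b$ lies in $\mathcal M_S$. Its image under $[g_1,\cdot\,]$ is a nonzero constant multiple of $\vartheta_{S^c}Q_S$.

The map $[g_1,\cdot\,]$ multiplies all characters by one fixed character. So an eigenform with nonzero image lies in $\mathcal M_S$ exactly when its image lies in $\vartheta_{S^c}P$. With Lemma 2.2 this gives the decomposition and the exact sequences. The last claim holds because $Ag_1\subset\mathcal M'$. ∎

Write $s=|S|$. As $[g_1,\cdot\,]$ raises degrees by 3, the Hilbert series of $\mathcal M_S$ is
$$H_S=(t^{1+s}+t^{7-s})\,H_P-t^{7-s}\,\frac{h(J_S)}{(1-u)^2}.\tag{6}$$

We now use the freedom to replace $g_1$ by another gradient. By Proposition 5.1 and symmetry, every eigenspace contains exactly one form $\vartheta_{S_i}g_i$ for each $i=1,\dots,6$. In $\mathcal M_S$ we have $S_1=S$. By (5), $S_b$ is the symmetric difference of $S$ and $\Delta_{1b}^c$. Hence
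$$|S_b|=6-s+2\deg b,$$
where $\deg b$ is the number of edges of $S$ at the vertex $b$. We call $S$ **minimal** if $s\le|S_b|$ for all $b$, that is, if
$$\deg b\ge s-3\quad\text{for all five vertices } b.$$
Every eigenspace is $\Gamma_2$-equivalent to some $\mathcal M_S$ with minimal $S$.

For minimal $S$, the number of indices $i$ at which $|S_i|$ is smallest equals
$$k(S)=1+\#\{b:\ \deg b=s-3\}.$$
Distribute each eigenspace equally among these indices. By symmetry all six indices receive the same total. So the Hilbert series of $\mathcal M$ is
$$H=\sum_{S\text{ minimal}}\frac{6}{k(S)}\,H_S.\tag{7}$$
The sum of $6/k(S)$ over a class of minimal graphs will be called its *multiplicity*.

**5.2 Lemma.** *The minimal graphs with an isolated vertex have $s=0,1,2,3$ edges, with multiplicities $6,60,270,260$. The other minimal graphs are the following.*

| type | $S$ | number of graphs | $k(S)$ | multiplicity |
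|---|---|---|---|---|
| I (star) | $ab,ac,ad,ae$ | 5 | 5 | 6 |
| II (fork) | $ab,ac,ae,de$ | 60 | 4 | 90 |
| III (angle and edge) | $ab,ac,de$ | 30 | 1 | 180 |
| IV (triangle and edge) | $ab,ac,bc,de$ | 10 | 3 | 20 |
| V (path) | $ab,ac,ce,de$ | 60 | 3 | 120 |
| VI (pentagon) | $ab,bc,cd,de,ae$ | 12 | 6 | 12 |

*Proof.* Summing the degrees gives $2s\ge5(s-3)$, so $s\le5$.

For $s=5$ all degrees are 2, and $S$ is a pentagon. For $s=4$ the condition is that no vertex be isolated, so $S$ is one of the three trees or of type IV.

All graphs with $s\le3$ are minimal. For $s\le2$ they have an isolated vertex and $k=1$. The 120 graphs with $s=3$ are the 30 of type III, 80 graphs with one isolated vertex ($k=2$), and 10 triangles ($k=3$). ∎

The multiplicities add up to $1024$, as they must.

## 6. The six ideals

**6.1 Lemma.**

*a) For $m\notin S$ we have $J_{S\cup\{m\}}\subset J_S$ and $Q_mJ'_S\subset J'_{S\cup\{m\}}\subset J'_S$.*

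*b) For each vertex, the product of the $Q_m$ over the edges of $S$ at that vertex lies in $J'_S$.*

*c) For the fork $S=\{ab,ac,ae,de\}$ we have $Q_{bc}\in J'_S$.*

*d) With $U,V,W$ as in (3), we have $Q_{U\setminus S}\,J_S\subset(Q_{V\cap S},\,Q_{W\cap S})$.*

*Proof.* a) This holds because $[g_1,\mathcal M]$ and $[g_1,\mathcal M']$ are stable under multiplication by $\vartheta_m$.

b) Multiplied by $\vartheta_{S^c}$, the product for the vertex $b$ becomes a monomial divisible by $\vartheta_{\Delta_{1b}}$, hence by $[g_1,g_b]$.

c) For $(a,b,c,d,e)=(4,2,5,6,3)$, Proposition 4.1 says that $[g_1,\Phi]=\pi^2\vartheta_{S^c}Q_{bc}$. Now apply the permutations that fix the index 1.

d) Let $\vartheta_{S^c}p=[g_1,F]$ with $F\in\mathcal M$. Taking the determinant of (3) with $F$ gives
$$\vartheta_U\vartheta_{S^c}\,p\in\vartheta_VA+\vartheta_WA.$$
The left side equals $\vartheta_TQ_{U\setminus S}\,p$, where $T$ is the symmetric difference of $U$ and $S^c$. Project onto the eigenspace $\vartheta_TP$. By Lemma 2.2 the image of $\vartheta_VA$ is $\vartheta_TQ_{V\setminus T}P$. Since $V$ is disjoint from $U$, we have $V\setminus T=V\cap S$. The same holds for $W$. Cancelling $\vartheta_T$ gives the claim. ∎

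**6.2 Proposition.** *For every minimal graph, $J'_S=J_S$. If $S$ has an isolated vertex, this ideal is $P$. Otherwise it is as follows.*

| type | $J_S$ | $h(J_S)$ |
|---|---|---|
| I | $I_{1a}$ | $1+4u-u^2$ |
| II, III | $I_{de}$ | $1+4u-u^2$ |
| IV | $I_{de}^2+(Q_{de})$ | $1+7u+3u^2-3u^3$ |
| V | $(Q_{ab},Q_{de})$ | $1+6u+u^2$ |
| VI | $(Q_mQ_n:\ m,n\text{ adjacent edges of }S)$ | $1+8u+11u^2$ |

*Proof.* The letters a)–d) refer to Lemma 6.1. At an isolated vertex, b) gives $1\in J'_S$. In the other cases let $K$ be the ideal in the table. We show that $K\subset J'_S$ and $J_S\subset K$.

*The inclusion $K\subset J'_S$.* For types I, V and VI this is b). For type II we have $K=(Q_{ab},Q_{ac},Q_{de},Q_{bc})$. The first three generators come from b) and the last from c). Type III is a subgraph of type II, so it follows by a).

For type IV, b) gives $Q_{de}\in J'_S$. Removing any edge $m$ of the triangle leaves a graph of type III, so $Q_mI_{de}\subset J'_S$ by a). These elements generate $K$.

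*The inclusion $J_S\subset K$ for types I–V.* Here d) reads as follows:
$$\begin{array}{lrcl}
\text{I:}&Q_{ce}\,J_S&\subset&(Q_{ab},Q_{ad}),\\
\text{II:}&Q_{ce}\,J_S&\subset&(Q_{ab},Q_{de}),\\
\text{III:}&Q_{ae}Q_{ce}\,J_S&\subset&(Q_{ab},Q_{de}),\\
\text{IV:}&Q_{ae}Q_{ce}\,J_S&\subset&(Q_{ab}Q_{bc},Q_{de}),\\
\text{V:}&Q_{ae}\,J_S&\subset&(Q_{ab},Q_{de}).
\end{array}$$
In each line the right side lies in $K$. By Lemma 3.1 the factor on the left is a non-zero divisor modulo $K$. Hence $J_S\subset K$. The same lemma gives $h(K)$.

*The inclusion $J_S\subset K$ for the pentagon.* Deleting $ae$ or $de$ leaves a path, and the subgraph $\{ae,de,bc\}$ is of type III. By a) and the cases already settled, $J_S$ lies in each of the ideals
$$(Q_{ab},Q_{de}),\qquad (Q_{ae},Q_{cd}),\qquad I_{bc}=(Q_{bc},Q_{ad},Q_{ae},Q_{de}).$$
Write $p\in J_S$ as $p=\alpha Q_{ab}+\beta Q_{de}$. Then $\alpha Q_{ab}\in I_{bc}$, so $\alpha\in I_{bc}$ by Lemma 3.1. Relation (2) shows that $Q_{ab}I_{bc}\subset K+(Q_{de})$. Since $K\subset J_S$, we obtain
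$$J_S+(Q_{de})=Q_{ab}I_{bc}+(Q_{de})=K+(Q_{de}).\tag{8}$$
Again by Lemma 3.1, $Q_{de}$ is a non-zero divisor modulo $(Q_{ae},Q_{cd})$. Therefore
$$J_S\cap(Q_{de})=Q_{de}\cdot(Q_{ae},Q_{cd})\subset K.\tag{9}$$
Together, (8) and (9) give $J_S=K$.

They also identify the successive quotients of the chain
$$J_S\subset J_S+(Q_{de})\subset(Q_{ab},Q_{de})\subset P.$$
These are $P/(Q_{ae},Q_{cd})$, $P/I_{bc}$ and $P/(Q_{ab},Q_{de})$, with generators $Q_{de}$, $Q_{ab}$ and $1$. Hence
$$h(J_S)=(1+u)(1+6u+u^2)+u(1+4u-u^2)=1+8u+11u^2.\qquad∎$$

## 7. The structure theorem

**7.1 Theorem (Freitag, Salvati Manni).** *The $A$-module $\mathcal M$ is generated by $g_1,\dots,g_6$ and the $\Gamma_2$-orbit of $\Phi$. Its Hilbert function is*
$$\begin{aligned}
\sum_r\dim\mathcal M(r)\,t^r&=\frac{60t^9-60t^8-318t^7+252t^6+606t^5+316t^4+126t^3+36t^2+6t}{(1-t)^4}\\
&=6t+60t^2+330t^3+1300t^4+4060t^5+9952t^6+20000t^7+35168t^8+\cdots.
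\end{aligned}$$

*Proof.* By Propositions 5.1 and 6.2, $\mathcal M'$ contains $\mathcal M_S$ for every minimal $S$. As $\mathcal M'$ is stable under $\Gamma_2$, it contains every eigenspace. So $\mathcal M'=\mathcal M$.

It remains to insert (6) into (7). By Lemma 5.2 the total multiplicities for $s=0,\dots,5$ are $6,60,270,440,236,12$. So $H=B\,H_P-C/(1-t^2)^2$, where
$$\begin{aligned}
B&=6t+72t^2+506t^3+880t^4+506t^5+72t^6+6t^7\\
&=(1+t)^2\,(6t+60t^2+380t^3+60t^4+6t^5)
\end{aligned}$$
and, by Proposition 6.2,
$$\begin{aligned}
C={}&(96t^3+180t^4)(1+4t^2-t^4)+20t^3(1+7t^2+3t^4-3t^6)\\
&+120t^3(1+6t^2+t^4)+12t^2(1+8t^2+11t^4)\\
={}&12t^2+236t^3+276t^4+1244t^5+852t^6+84t^7-180t^8-60t^9.
\end{aligned}$$
It follows that
$$\begin{aligned}
(1+t)^2(1-t)^4H={}&(6t+60t^2+380t^3+60t^4+6t^5)(1+6t^2+t^4)-(1-t)^2C\\
={}&6t+48t^2+204t^3+604t^4+1364t^5+1780t^6\\
&+792t^7-444t^8-378t^9+60t^{10}+60t^{11}.
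\end{aligned}$$
This is $(1+t)^2$ times the numerator in the theorem. ∎
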